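\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,lmargin=2.5cm,rmargin=2.5cm,tmargin=3cm,bmargin=3cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*A}{Theorem A}
\newtheorem*{theorem*B}{Theorem B}
\newtheorem*{theorem*C}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}
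\newcommand{\cconv}{\overline{\conv}}
\newcommand{\N}{\mathbb N}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Complex spaces and numerical index one]{Complex Hilbert space cannot be renormed to have numerical index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~L\'opez, M.~Mart\'in, and R.~Pay\'a proved in 1999 that no infinite-dimensional real reflexive space has numerical index one. The complex case has remained open, even for spaces isomorphic to a Hilbert space. We prove that an infinite-dimensional complex Hilbert space has no equivalent norm with numerical index one, or even with the alternative Daugavet property. The same holds for every infinite-dimensional quotient of a subspace of a commutative or noncommutative $L_p$-space, $1<p<\infty$, and for finite direct sums of $\ell_p$-spaces in this range. We also show that a separable infinite-dimensional complex space with a $C^2$-smooth norm can be renormed to have numerical index one if and only if it contains $c_0$. The problem for arbitrary complex reflexive spaces is not settled here.
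\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A Banach space $X$ is said to have \emph{numerical index one} if the norm of every operator $T$ on $X$ equals its numerical radius
\[
v(T):=\sup\{|f(Tx)|\colon x\in S_X,\ f\in S_{X^*},\ f(x)=1\}.
\]
In general, the \emph{numerical index} $n(X)$ is the infimum of $v(T)$ over the operators of norm one. By \cite{DMPW1970}, $n(X)=1$ exactly when every operator $T$ on $X$ satisfies
\begin{equation}\label{eq:aDE}
\max_{|\theta|=1}\|\Id+\theta T\|=1+\|T\|.
\end{equation}
If \eqref{eq:aDE} is required only for operators of rank one, then $X$ is said to have the \emph{alternative Daugavet property} (ADP) \cite{MO2004}.

Slicely countably determined (SCD) sets were introduced by A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, and V.~Shepelska \cite{AKMMS2010} in order to compare these two properties. They showed that the ADP implies $n(X)=1$ when $B_X$ is an SCD set. Recently J.~Langemets, E.~M\~ottus, and N.~Saealle \cite[Theorem~A]{LMS2026} identified this hypothesis with a ball-covering property of the dual: a separable space $X$ has an SCD unit ball precisely when the ball-covering index of $X^*$, introduced in \cite{GLM2019}, takes its largest value~$1$. This is the case for every equivalent norm on a separable reflexive space. The principal examples in \cite{LMS2026} are built from the spaces $L_p$, $1<p<\infty$, and one is led to ask whether any equivalent norm on such a space has the ADP.

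For real scalars the answer is negative. G.~L\'opez, M.~Mart\'in, and R.~Pay\'a \cite{LMP1999} proved that an infinite-dimensional real reflexive space never has numerical index one. More generally, the dual of every infinite-dimensional real space with the ADP contains $\ell_1$ \cite{AKMMS2010}. The underlying reason is that extreme functionals take only the values $\pm1$ at denting points. Distinct denting points are therefore at distance $2$, and the theorems of J.~Lindenstrauss and R.~R.~Phelps \cite{LP1968} and of V.~P.~Fonf \cite{F1979} on small sets of extreme points become available.

For complex scalars these values fill the unit circle, and the argument breaks down. Whether an infinite-dimensional complex reflexive space can have numerical index one has been an open problem since \cite{LMP1999}; see \cite[Section~4]{KMP2006} for a survey of the renorming theory. There are isometric restrictions: in dimension greater than one, a norm with the ADP is neither Fr\'echet smooth nor locally uniformly rotund \cite{KMMP2009}. On the other hand, every complex reflexive space of dimension greater than one has equivalent norms with any prescribed numerical index in $[1/e,1)$ \cite{FMP2003}. To the best of our knowledge, the value $1$ had not been excluded for a single infinite-dimensional complex reflexive space.

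The purpose of this paper is to exclude it for the classical ones. Our first main result is the following (see Theorem~\ref{thm:Lp}).

\begin{theorem*A}
Let $1<p<\infty$, and let $X$ be an infinite-dimensional complex Banach space which is isomorphic to a quotient of a subspace of a commutative or noncommutative $L_p$-space. Then $X$ fails the ADP. In particular, the complex spaces $\ell_2$, $\ell_p$, $L_p[0,1]$, and the Schatten classes $S_p$ admit no equivalent norm with numerical index one.
\end{theorem*A}

Together with \cite{FMP2003}, this shows that the numerical indices of the equivalent norms on any of these spaces fill exactly the interval $[1/e,1)$.

What we use about $L_p$ is that the space or its dual has a twice differentiable norm. Among separable spaces with a $C^2$-smooth norm the renorming problem can be solved completely (see Theorem~\ref{thm:C2}).

\begin{theorem*B}
Let $X$ be an infinite-dimensional complex Banach space which admits an equivalent $C^2$-smooth norm. If $X$ has the ADP, then $X$ contains $c_0$. Consequently, if $X$ is separable, then $X$ can be renormed to have numerical index one if and only if it contains $c_0$.
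\end{theorem*B}

The ``if'' part is due to K.~Boyko, V.~Kadets, M.~Mart\'in, and J.~Mer\'i \cite{BKMM2009}. The method also reaches spaces such as $\ell_p\oplus\ell_q$ with $p<2<q$, for which neither the space nor its dual is twice differentiable (see Theorem~\ref{thm:sums} and Corollary~\ref{cor:sums}).

\begin{theorem*C}
Let $2<q<\infty$, and let $F$ be a complex reflexive space whose dual has type greater than $q/(q-1)$. Then neither $\ell_q\oplus F$ nor its dual admits an equivalent norm with the ADP. Moreover, no finite direct sum of complex spaces $\ell_p$, $1<p<\infty$, admits such a norm.
\end{theorem*C}

These results fall short of a solution for all complex reflexive spaces. For instance, they do not cover $L_p\oplus L_q$ with $p<2<q$; see Question~\ref{q:general}.

The discreteness of the real case is replaced by a quadratic inequality (see Lemma~\ref{lem:key}). If a denting functional $f$, or a weak limit of such functionals, norms a vector $m$ up to an error $d$, then the slope of $m$ along the tangent cone of the dual ball at $f$ is at most of order $\sqrt d$. Moreover, the slope is controlled by an $L_2$-norm which depends only on $m$. We move $m$ along a sequence of small steps. If the norm grows at most quadratically along the way, which smoothness allows us to arrange, then the inequality forces a bounded quantity to dominate a long harmonic sum. The idea of moving in weakly null directions until a new part of the boundary takes over the norm comes from \cite{LP1968,F1979}.

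Section~\ref{sec:preliminaries} fixes the notation and proves the quadratic inequality. Section~\ref{sec:main} contains the general criterion behind all three results (see Theorem~\ref{thm:main}). Theorems~A and~B are deduced in Section~\ref{sec:smooth}, and Theorem~C in Section~\ref{sec:sums}.

\section{Notation and preliminary results}\label{sec:preliminaries}

Here we collect the three ingredients of the proof: the extremal structure of reflexive spaces with the ADP, iterated weak limits, and second-order smoothness.

\subsection{General notation}

Unexplained terminology and classical results can be found in \cite{FHHMZ2011}. The closed unit ball and the unit sphere of $X$ are denoted by $B_X$ and $S_X$, and $\cconv$ stands for the closed convex hull. The letter $X$ is reserved for a complex space with norm $\|\cdot\|$, and $Z$ for a real space with norm $|\cdot|$. Dual norms are denoted by the same symbols. If $R\colon Z\to X$ is bounded and real-linear, we write
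\[
R^*w:=\re(w\circ R)\in Z^*\qquad(w\in X^*).
\]
For $m\in X$ and $f\in B_{X^*}$ we put
\[
d(f,m):=\|m\|-\re f(m)\geq0.
\]
By taking adjoints in \eqref{eq:aDE}, one sees that a reflexive space has the ADP if and only if its dual does.

\subsection{Denting points and the ADP}

A point of $B_X$ is \emph{denting} if it lies in slices of $B_X$ of arbitrarily small diameter. Let $X$ be reflexive. We denote by $K$ and $L$ the weak closures of the sets of denting points of $B_X$ and of $B_{X^*}$, respectively. These sets are weakly compact, and
\[
B_X=\cconv(K),\qquad B_{X^*}=\cconv(L).
\]
Hence every $m\in X$ is normed by some $f\in L$, that is, $d(f,m)=0$. Also, every $m\in X$ can be written as
\begin{equation}\label{eq:barycenter}
m=\|m\|\int_K x\,d\nu(x)
\end{equation}
for some Radon probability measure $\nu$ on $K$ with its weak topology \cite[Proposition~1.2]{P2001}.

The next lemma is essentially \cite[Lemma~1]{LMP1999}. We include the short proof.

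\begin{lemma}\label{lem:unimodular}
If $X$ is reflexive and has the ADP, then $|f(x)|=1$ for all $x\in K$ and $f\in L$.
\end{lemma}

\begin{proof}
The pairing is separately weakly continuous, so we may assume that $x$ and $f$ are denting. Given $\varepsilon>0$, choose $g\in S_{X^*}$, $y\in S_X$, and $0<\alpha<\varepsilon$ such that $\|x'-x\|<\varepsilon$ and $\|f'-f\|<\varepsilon$ whenever $x'\in B_X$ and $f'\in B_{X^*}$ satisfy $\re g(x')>1-\alpha$ and $\re f'(y)>1-\alpha$. By \eqref{eq:aDE} for the operator $g(\cdot)y$, there are $x'\in B_X$ and $f'\in B_{X^*}$ with
\[
|f'(x')|+|g(x')|\,|f'(y)|>2-\alpha .
\]
Each of the three moduli exceeds $1-\alpha$. After rotating $x'$ and $f'$, we may assume that $g(x')$ and $f'(y)$ are positive. Then $|f(x)|\geq|f'(x')|-2\varepsilon>1-3\varepsilon$.
\end{proof}

For $f\in L$, let $C_f$ be the convex cone generated by $L-f$. The following inequality is the only place where the ADP enters the proof.

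\begin{lemma}\label{lem:key}
Let $X$ be a reflexive space with the ADP, and let $m$ and $\nu$ be as in \eqref{eq:barycenter}. Then, for all $f\in L$ and $w\in C_f$,
\begin{equation}\label{eq:key}
\re w(m)\leq\bigl(2\|m\|\,d(f,m)\bigr)^{1/2}\Bigl(\int_K|w(x)|^2\,d\nu(x)\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m\neq0$. Let $x\in K$. By Lemma~\ref{lem:unimodular},
\[
\re\bigl(\overline{f(x)}\,(g(x)-f(x))\bigr)=\re\bigl(\overline{f(x)}\,g(x)\bigr)-1\leq0\qquad(g\in L).
\]
Thus $\re\bigl(\overline{f(x)}\,w(x)\bigr)\leq0$, and therefore
\[
\re w(x)\leq\re\bigl((1-\overline{f(x)})\,w(x)\bigr)\leq|1-f(x)|\,|w(x)|.
\]
Using $|f(x)|=1$ once more, we get
\[
\int_K|1-f(x)|^2\,d\nu(x)=2-2\,\frac{\re f(m)}{\|m\|}=\frac{2\,d(f,m)}{\|m\|}.
\]
Now integrate the previous inequality and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Iterated limits}

We use iterated ultrafilter limits in the manner of J.-L.~Krivine and B.~Maurey \cite{KM1981}. Fix a free ultrafilter $\mathcal U$ on $\N$. A \emph{family} in a reflexive space $E$ is a bounded map $y\colon\N^n\to E$, for some $n\in\N$. We write
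\[
\lim y:=\lim_{j_1,\mathcal U}\cdots\lim_{j_n,\mathcal U}y(j_1,\dots,j_n),
\]
where all limits are taken in the weak topology. This is the limit along an ultrafilter $\mathcal U^n$ on $\N^n$. A statement holds for \emph{most} $j\in\N^n$ if it holds on a member of $\mathcal U^n$. The family is \emph{weakly null} if $\lim y=0$.

For $0\leq k\leq n$, put
\[
y^{(k)}(j_1,\dots,j_k):=\lim_{j_{k+1},\mathcal U}\cdots\lim_{j_n,\mathcal U}y(j_1,\dots,j_n),
\]
so that $y^{(0)}=\lim y$ and $y^{(n)}=y$. The \emph{increments} of $y$ are
\[
\partial_ky:=y^{(k)}-y^{(k-1)}\qquad(1\leq k\leq n).
\]
For fixed $j_1,\dots,j_{k-1}$, the increment $\partial_ky$ tends weakly to $0$ along $\mathcal U$ in the variable $j_k$. Since the norm is weakly lower semicontinuous, $\lim\|y^{(k)}\|$ is nondecreasing in $k$. If $y$ does not depend on $j_k$, then neither does $y^{(k)}$. In this case
\begin{equation}\label{eq:independent}
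\partial_ky=0\qquad\text{and}\qquad\lim v_{j_k}(y)=0
\end{equation}
for every weakly null sequence $(v_j)$ in $E^*$. Finally, for a bounded sequence $(v_j)$ in a Banach space we set
\[
\lambda_n(v_j):=\lim\|v_{j_1}+\dots+v_{j_n}\|.
\]

\begin{lemma}\label{lem:increments}
Let $E$ be a superreflexive space.
\begin{enumerate}
\item[(a)] For all $b,C>0$ there is $s\in\N$ with the following property: if $n\in\N$ and $y\colon\N^n\to E$ is a family with $\lim\|y\|<C$, then $\lim\|\partial_ky\|>b$ for at most $s$ values of $k$.
\item[(b)] If $(v_j)$ is weakly null in $E$ and $\inf_j\|v_j\|>0$, then $\lambda_n(v_j)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under renorming, so by Enflo's theorem we may assume that $E$ is uniformly convex.

(a) There is $\delta=\delta(b,C)>0$ such that
\[
\Bigl\|\frac{a+a'}2\Bigr\|\leq\max\{\|a\|,\|a'\|\}-\delta
\]
whenever $a,a'\in CB_E$ and $\|a-a'\|\geq b$. Suppose that $\lim\|\partial_ky\|>b$. For most $j$ we may take $a=y^{(k)}$ and $a'=y^{(k-1)}$. The midpoint tends weakly to $y^{(k-1)}$ in the variable $j_k$, so
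\[
\lim\|y^{(k-1)}\|\leq\lim\|y^{(k)}\|-\delta .
\]
This can happen for at most $C/\delta$ values of $k$.

(b) The family $v_{j_1}+\dots+v_{j_n}$ has the increments $v_{j_1},\dots,v_{j_n}$. By (a), for each $C$ the inequality $\lambda_n(v_j)<C$ holds for only finitely many $n$.
\end{proof}

\subsection{Twice smooth norms}

Differentiability always refers to the real structure of a space.

\begin{definition}
The norm of $Z$ is \emph{twice smooth} if for every $z\neq0$ there are $\ell\in Z^*$ and a bounded symmetric bilinear form $\beta$ on $Z$ such that
\[
|z+y|=|z|+\ell(y)+\beta(y,y)+o(|y|^2)\qquad(y\to0).
\]
\end{definition}

A norm which is twice Fr\'echet differentiable away from the origin is twice smooth, and the property passes to subspaces. If $|\cdot|$ is twice smooth, then $|\cdot|^3$ has a second-order expansion at every point, including the origin. By convexity its quadratic term is positive semidefinite. Hence for every $z\in Z$ there are $\ell\in Z^*$, a real Hilbert space $H$, and a bounded operator $Q\colon Z\to H$ such that
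\begin{equation}\label{eq:taylor}
|z+y|^3=|z|^3+\ell(y)+\|Qy\|^2+o(|y|^2)\qquad(y\to0).
\end{equation}

\section{Main results}\label{sec:main}

In this section we prove the criterion from which Theorems~A, B, and~C follow. Its hypotheses do not change when $X$ is renormed. The subspace $F$ is needed only for Theorem~C, and the reader may take $F=\{0\}$ on a first reading. Condition (2) is then automatic.

\begin{theorem}\label{thm:main}
Let $X$ be a complex reflexive space, let $Z$ be a real superreflexive space with a twice smooth norm, and let $R\colon Z\to X$ be a bounded real-linear operator which is not compact. Assume that $X$ has a closed subspace $F$ such that
\begin{enumerate}
\item[(1)] $X=R(Z)+F$;
\item[(2)] $\lambda_n(u_j|_F)/\lambda_n(R^*u_j)\to0$ as $n\to\infty$, whenever $(u_j)$ is weakly null in $X^*$ and $\inf_j|R^*u_j|>0$.
\end{enumerate}
Then $X$ fails the ADP.
\end{theorem}

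Throughout this section we keep these hypotheses and assume, towards a contradiction, that $X$ has the ADP. By the open mapping theorem there is $M>0$ such that every $x\in B_X$ can be written as
\begin{equation}\label{eq:open}
x=R\zeta+\xi,\qquad\zeta\in Z,\quad\xi\in F,\quad|\zeta|\leq M,\quad\|\xi\|\leq M.
\end{equation}
In particular, $\|w\|\leq M(|R^*w|+\|w|_F\|)$ for all $w\in X^*$.

We first construct perturbations which keep a vector almost normed by a nontrivial weak limit point of $L$. We then find a point at which the norm grows at most quadratically under such perturbations. Finally, we show that this is incompatible with Lemma~\ref{lem:key}.

\subsection{Limit functionals}

Let $L'$ be the set of those $f\in L$ which are weak limits of sequences $(g_j)$ in $L$ with $\inf_j|R^*(g_j-f)|>0$. By the Eberlein--\v Smulian theorem, each point in the weak closure of a bounded subset of $X^*$ is the weak limit of a sequence from that subset. Hence $f\in L'$ as soon as there is a sequence $(g_j)$ in $L$ with
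\begin{equation}\label{eq:criterion}
\lim_{j,\mathcal U}g_j=f\ \text{ weakly}\qquad\text{and}\qquad\lim_{j,\mathcal U}|R^*(g_j-f)|>0.
\end{equation}
The set $L'$ is not empty. Otherwise $R^*(L)$ would be norm compact, and so would be $R^*(B_{X^*})\subset\cconv(R^*(L))$, although $R$ is not compact. Define
\[
\Delta(m):=\inf_{f\in L'}d(f,m)\qquad(m\in X).
\]
The function $\Delta$ is nonnegative and $2$-Lipschitz, and $\Delta(0)=0$.

Our first lemma produces functionals in the cone $C_f$ which are normed, up to an absolute constant, by families with small increments.

\begin{lemma}\label{lem:diffuse}
Let $f\in L'$, let $b>0$, and let $\vertiii{\cdot}$ be an equivalent norm on $Z$ with dual norm $\vertiii{\cdot}^*$. Then there are $n\in\N$ and weakly null families $w\colon\N^n\to C_f$ and $y\colon\N^n\to Z$ such that
\begin{enumerate}
\item[(a)] $\lim\vertiii{R^*w}^*=1$ and $\lim\|w|_F\|\leq b$;
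\item[(b)] $\vertiii{y}\leq1$ and $\lim R^*w(y)\geq1/4$;
\item[(c)] $\lim\|R\,\partial_ky\|\leq b$ for $1\leq k\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(g_j)$ witness that $f\in L'$. Put $u_j:=g_j-f$ and $v_j:=R^*u_j$. Let $\lambda_n:=\lambda_n(v_j)$, computed in the norm $\vertiii{\cdot}^*$, and let $V:=\sup_j\vertiii{v_j}^*$. Choose $\theta>0$ such that $\|Rz\|\leq b$ whenever $\vertiii{z}\leq\theta$, and an integer $N\geq2/\theta$. Let $s$ be given by Lemma~\ref{lem:increments}(a) for the space $(Z,\vertiii{\cdot})$ and the numbers $\theta$ and $2$. By Lemma~\ref{lem:increments}(b), applied to $Z^*$, and by condition (2), we can fix $n$ with
\[
\lambda_n\geq2NsV\qquad\text{and}\qquad\lambda_n(u_j|_F)\leq b\lambda_n .
\]
Note that $n\geq2Ns$, since $\lambda_n\leq nV$. The family
\[
w:=\frac1{\lambda_n}(u_{j_1}+\dots+u_{j_n})
\]
is weakly null, takes values in $C_f$, and satisfies (a).

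For a nonempty set $I\subset\{1,\dots,n\}$, choose a family $y_I$ which depends only on the variables $j_k$, $k\in I$, and satisfies
\[
\vertiii{y_I}\leq1,\qquad\sum_{k\in I}v_{j_k}(y_I)=\vertiii{\sum_{k\in I}v_{j_k}}^*.
\]
By \eqref{eq:independent} and the triangle inequality,
\begin{equation}\label{eq:pairing}
\lim\sum_{k=1}^nv_{j_k}(y_I-\lim y_I)=\lambda_{|I|}\geq\lambda_n-(n-|I|)V.
\end{equation}
Let $J(I)$ be the set of those $k$ for which $\lim\vertiii{\partial_ky_I}>\theta$. Then $|J(I)|\leq s$, and $J(I)\subset I$ by \eqref{eq:independent}. Put $I_1:=\{1,\dots,n\}$ and $I_{l+1}:=I_l\setminus J(I_l)$, and define
\[
y:=\frac1{2N}\sum_{l=1}^N(y_{I_l}-\lim y_{I_l}).
\]
This family is weakly null and $\vertiii{y}\leq1$. Since $n-|I_l|\leq Ns$, inequality \eqref{eq:pairing} gives
\[
\lim R^*w(y)\geq\frac{\lambda_n-NsV}{2\lambda_n}\geq\frac14 .
\]
Finally, the sets $J(I_l)$ are pairwise disjoint, and $\vertiii{\partial_ky_{I_l}}\leq2$ for all $k$ and $l$. Therefore
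\[
\lim\vertiii{\partial_ky}\leq\frac{N\theta+2}{2N}\leq\theta,
\]
which proves (c).
\end{proof}

Small increments are useful because they keep $\Delta$ small.

\begin{lemma}\label{lem:walk}
Let $y\colon\N^n\to Z$ be a weakly null family with $\lim\|R\,\partial_ky\|\leq b$ for all $k$, and let $m\in X$. Then
\[
\lim\Delta(m+Ry)\leq b\qquad\text{or}\qquad\lim\|m+Ry\|=\|m\|.
\]
In either case, $\lim\Delta(m+Ry)\leq\max\{b,\Delta(m)\}$.
\end{lemma}

\begin{proof}
Put $x_k:=m+Ry^{(k)}$ and $a_k:=\lim\|x_k\|$, so that $\|m\|=a_0\leq a_1\leq\dots\leq a_n$. If $a_n=a_0$, then the second alternative holds. In this case $\lim d(f,m+Ry)=d(f,m)$ for every $f\in L'$, and hence $\lim\Delta(m+Ry)\leq\Delta(m)$.

Otherwise, let $k$ be the largest index with $a_k>a_{k-1}$. Choose $g=g(j_1,\dots,j_k)\in L$ which norms $x_k$, and let $f=f(j_1,\dots,j_{k-1})\in L$ be the weak limit of $g$ in the variable $j_k$. For most $(j_1,\dots,j_{k-1})$ we have
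\[
\|x_{k-1}\|<\lim_{j_k,\mathcal U}\|x_k\|=\re f(x_{k-1})+\lim_{j_k,\mathcal U}R^*(g-f)(\partial_ky).
\]
Here we used that $\partial_ky$ is weakly null in $j_k$. The last limit must be positive, so $f\in L'$ by \eqref{eq:criterion}. Since $f$ does not depend on $j_k,\dots,j_n$,
\[
\lim\re f(x_n)=\lim\re f(x_{k-1})=\lim\re g(x_{k-1})\geq a_k-\lim\|R\,\partial_ky\|\geq a_n-b .
\]
Thus $\lim\Delta(x_n)\leq b$.
\end{proof}

\subsection{A point of second-order contact}

Consider the closed set
\[
\Omega:=\{z\in Z\colon\Delta(Rz)=0\},
\]
which contains the origin. We first check that points with small $\Delta$ are close to $\Omega$.

\begin{lemma}\label{lem:close}
For all $\rho,\eta>0$ there is $\beta>0$ such that $\dist(z,\Omega)\leq\eta$ whenever $|z|\leq\rho$ and $\Delta(Rz)<\beta$.
\end{lemma}

\begin{proof}
We may assume that $\eta\leq1$. Put $A:=\|R\|(\rho+1)$, and choose $\beta>0$ so small that $t_0:=9M(2A\beta)^{1/2}\leq\eta/2$. Starting from $z_0:=z$, we construct points $z_i$ with
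\[
\Delta(Rz_i)<4^{-i}\beta\qquad\text{and}\qquad|z_{i+1}-z_i|\leq2^{-i}t_0 .
\]
Their limit belongs to $\Omega$ and lies within $\eta$ of $z$.

Suppose that $z_i$ has been chosen. Put $m:=Rz_i$ and $t:=2^{-i}t_0\leq 1$, and note that $\|m\|\leq A$. Choose $f\in L'$ with $d(f,m)<4^{-i}\beta$. Apply Lemma~\ref{lem:diffuse} to $f$, the norm $|\cdot|$, and a positive number $b<\min\{1,4^{-i-1}\beta\}$. The resulting family $w$ satisfies $\lim\|w\|\leq2M$. If we had $\lim\|m+tRy\|=\|m\|$, then Lemma~\ref{lem:key} would give
\[
\frac t4\leq\lim\re w(m+tRy)\leq2M\,(2A\cdot4^{-i}\beta)^{1/2}=\frac{2t}9,
\]
which is false. So Lemma~\ref{lem:walk} yields $\lim\Delta(m+tRy)\leq b$. We can therefore take $z_{i+1}:=z_i+ty(j)$ for a suitable $j$.
\end{proof}

The next lemma is an application of the variational principle of C.~Stegall \cite{S1978}, whose proof is short in the present setting.

\begin{lemma}\label{lem:contact}
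There are $z_0\in\Omega$, $\ell\in Z^*$, and a bounded operator $Q$ from $Z$ into a real Hilbert space $H$ such that
\[
\|R(z_0+y)\|\leq\|Rz_0\|+\ell(y)+\|Qy\|^2+o(|y|^2)\qquad(y\to0,\ z_0+y\in\Omega).
\]
\end{lemma}

\begin{proof}
Choose $\rho>0$ with $\rho^2>\|R\|+1$, and put $D:=\Omega\cap\rho B_Z$. The function
\[
g\longmapsto\sup_{z\in D}\bigl(\|Rz\|-|z|^3+g(z)\bigr)
\]
is convex and continuous on the reflexive space $Z^*$. Hence it is Fr\'echet differentiable at some $g$ with $|g|<1$. By \v Smulyan's lemma, every maximizing sequence for this $g$ converges in norm. Since $D$ is closed, the supremum is attained at some $z_0\in D$.

Comparison with $0\in D$ gives $|z_0|^3\leq(\|R\|+1)|z_0|$, so $|z_0|<\rho$. For small $y$ with $z_0+y\in\Omega$ we thus have
\[
\|R(z_0+y)\|-\|Rz_0\|\leq|z_0+y|^3-|z_0|^3-g(y),
\]
and it remains to use \eqref{eq:taylor}.
\end{proof}

\subsection{The harmonic sum}

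We can now prove the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_0$, $\ell$, and $Q$ be given by Lemma~\ref{lem:contact}, and put $m_0:=Rz_0$. Fix an integer $r$ so large that
\begin{equation}\label{eq:r}
\frac{\log(r/4)}{1800\,(\|m_0\|+1)}>M^2\bigl(40\|Q\|^2+64\bigr).
\end{equation}
Define an equivalent norm on $Z$ by
\[
\vertiii{y}^2:=\|Qy\|^2+\frac1r|y|^2.
\]
Choose $0<t\leq1/10$ so small that $\|R\|r^{3/2}t\leq1$ and that the error term in Lemma~\ref{lem:contact} is at most $|y|^2/r^2$ for $|y|\leq2r^{3/2}t$. All terms in that estimate are uniformly continuous on bounded sets. Hence Lemma~\ref{lem:close} provides $\beta>0$ such that
\begin{equation}\label{eq:upper}
\|m_0+Ry\|\leq\|m_0\|+\ell(y)+\|Qy\|^2+2rt^2
\end{equation}
whenever $|y|\leq r^{3/2}t$ and $\Delta(m_0+Ry)<\beta$. Put $\gamma:=\min\{\beta,t^2/(2r)\}$.

\smallskip
\emph{Step 1: the construction.} For $k=1,\dots,r$ we find $f_k\in L'$, $w_k\in C_{f_k}$, $y_k\in Z$, and $h_k\in H$ such that, with $m_k:=m_{k-1}+Ry_k$, the following conditions hold:
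\begin{enumerate}
\item[(i)] $d(f_k,m_{k-1})<\gamma$ and $\Delta(m_k)<\gamma$;
\item[(ii)] $\vertiii{y_k}\leq t$ and $\re w_k(Ry_k)>t/5$;
\item[(iii)] $\|h_k\|\leq3$, $|R^*w_k-Q^*h_k|\leq3/\sqrt r$, and $\|w_k|_F\|\leq1/\sqrt r$;
\item[(iv)] the numbers $w_k(m_{k-1})$ and $\ell(y_k)$, the numbers $f_i(Ry_k)$ for $i\leq k$, and the numbers $w_i(Ry_k)$, $\langle Qy_i,Qy_k\rangle$, and $\langle h_i,h_k\rangle$ for $i<k$ all have modulus less than $\gamma$.
\end{enumerate}
Suppose that the first $k-1$ stages have been completed. Since $\Delta(m_{k-1})<\gamma$, which also holds for $k=1$, there is $f_k\in L'$ with $d(f_k,m_{k-1})<\gamma$. Apply Lemma~\ref{lem:diffuse} to $f_k$, the norm $\vertiii{\cdot}$, and a positive number $b<\min\{\gamma,1/\sqrt r\}$. Let $w$ and $y$ be the resulting families. By Lemma~\ref{lem:walk},
\[
\lim\Delta(m_{k-1}+tRy)<\gamma .
\]

The map $z\mapsto(Qz,z/\sqrt r)$ embeds $(Z,\vertiii{\cdot})$ isometrically into $H\oplus_2Z$. By the Hahn--Banach theorem there are families $h$ in $H$ and $\varphi$ in $Z^*$ with
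\[
R^*w=Q^*h+\varphi,\qquad\|h\|^2+r|\varphi|^2\leq\bigl(\vertiii{R^*w}^*\bigr)^2.
\]
Since $w$ is weakly null, the first identity remains true when we subtract from $h$ and $\varphi$ their weak limits. After doing so, $h$ is weakly null, $\lim\|h\|\leq2$, and $\lim|\varphi|\leq2/\sqrt r$.

Now $w_k:=w(j)$, $y_k:=ty(j)$, and $h_k:=h(j)$ satisfy (i)--(iii) for most $j$. They also satisfy (iv) for most $j$, because the families $w$, $y$, and $h$ are weakly null. This completes the construction.

\smallskip
\emph{Step 2: the choice of a stopping time.} By (ii) we have $|y_k|\leq\sqrt r\,t$. Thus $\|m_k\|\leq\|m_0\|+1$ for all $k$, and \eqref{eq:upper} applies to $y_1+\dots+y_r$. Using (ii) and (iv), we obtain
\[
\|m_r\|\leq\|m_0\|+r\gamma+(rt^2+r^2\gamma)+2rt^2\leq\|m_0\|+4rt^2 .
\]
On the other hand, (i) and (iv) give, for $0\leq k\leq r$,
\[
\|m_k\|\geq\re f_1(m_k)\geq\|m_0\|-(r+1)\gamma\geq\|m_0\|-t^2 .
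\]
As in the rising sun lemma, choose $n\in\{0,\dots,r\}$ which minimizes $\|m_n\|-8nt^2$. Comparison with the index $r$ yields
\[
\|m_0\|-t^2-8nt^2\leq\|m_r\|-8rt^2\leq\|m_0\|-4rt^2,
\]
so $n\geq r/4$. Comparison with the index $k-1$ yields
\begin{equation}\label{eq:sun}
\|m_n\|-\|m_{k-1}\|\leq8(n-k+1)t^2\qquad(1\leq k\leq n).
\end{equation}

\smallskip
\emph{Step 3: the lower estimate.} Let $\nu$ represent $m_n$ as in \eqref{eq:barycenter}, and let $1\leq k\leq n$. By (i), (iv), and \eqref{eq:sun},
\[
d(f_k,m_n)\leq\|m_n\|-\|m_{k-1}\|+(r+1)\gamma\leq9(n-k+1)t^2 .
\]
By (ii) and (iv),
\[
\re w_k(m_n)\geq\frac t5-r\gamma\geq\frac t{10}.
\]
Lemma~\ref{lem:key} therefore gives
\[
\int_K|w_k(x)|^2\,d\nu(x)\geq\frac1{1800\,(\|m_0\|+1)(n-k+1)} .
\]
The measure $\nu$ is the same for all $k$. Summing over $k$, we get
\begin{equation}\label{eq:lower}
\int_K\sum_{k=1}^n|w_k(x)|^2\,d\nu(x)\geq\frac{\log(r/4)}{1800\,(\|m_0\|+1)} .
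\end{equation}

\smallskip
\emph{Step 4: the upper estimate.} By (iii) and (iv), the Gram matrix of $h_1,\dots,h_r$ has norm at most $9+r\gamma\leq10$. Let $x\in B_X$, and write $x=R\zeta+\xi$ as in \eqref{eq:open}. By (iii),
\[
|\re w_k(x)-\langle h_k,Q\zeta\rangle|\leq\frac{4M}{\sqrt r}.
\]
Consequently,
\[
\sum_{k=1}^r(\re w_k(x))^2\leq2\sum_{k=1}^r\langle h_k,Q\zeta\rangle^2+32M^2\leq M^2\bigl(20\|Q\|^2+32\bigr).
\]
The same estimate holds for $ix$ in place of $x$, so
\[
\sum_{k=1}^r|w_k(x)|^2\leq M^2\bigl(40\|Q\|^2+64\bigr)\qquad(x\in B_X).
\]
Together with \eqref{eq:lower}, this contradicts \eqref{eq:r}.
\end{proof}

\section{Applications to smooth spaces and \texorpdfstring{$L_p$}{Lp}-spaces}\label{sec:smooth}

In this section we use Theorem~\ref{thm:main} with $F=\{0\}$. The class of spaces obtained in this way is closed under taking subspaces, quotients, and duals.

\begin{corollary}\label{cor:quotient}
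Let $X$ be an infinite-dimensional complex Banach space. Assume that $X$ or $X^*$, regarded as a real space, is isomorphic to a quotient of a subspace of a superreflexive space with a twice smooth norm. Then $X$ fails the ADP.
\end{corollary}

\begin{proof}
The space $X$ is reflexive, so we may assume that the hypothesis holds for $X$ itself. Then there is a bounded real-linear surjection $R\colon Z\to X$, where $Z$ is superreflexive and has a twice smooth norm. As $X$ is infinite-dimensional, $R$ is not compact. Theorem~\ref{thm:main} applies with $F=\{0\}$.
\end{proof}

\subsection{\texorpdfstring{$L_p$}{Lp}-spaces}

Let $L_p(\mathcal M)$ denote the noncommutative $L_p$-space associated with a von Neumann algebra $\mathcal M$. This includes the spaces $L_p(\mu)$, the Schatten classes, and, for $p=2$, all complex Hilbert spaces up to passing to a subspace. For $1<p<\infty$ it is uniformly convex, and its dual is $L_{p'}(\mathcal M)$, where $1/p+1/p'=1$; see \cite{PX2003}.

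For $p\geq2$ the norm of $L_p(\mathcal M)$ is twice smooth. In the commutative case this is classical \cite[Section~V.1]{DGZ1993}. It was proved for the Schatten classes by D.~Potapov and F.~Sukochev \cite{PS2014}, and for arbitrary $\mathcal M$ by D.~Potapov, F.~Sukochev, A.~Tomskova, and D.~Zanin \cite{PSTZ2019}.

\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$, and let $X$ be an infinite-dimensional complex Banach space which is isomorphic to a quotient of a subspace of $L_p(\mathcal M)$. Then $X$ fails the ADP. Moreover, the set of numerical indices of the equivalent norms on $X$ is $[1/e,1)$.
\end{theorem}

\begin{proof}
If $p\geq2$, then Corollary~\ref{cor:quotient} applies directly. If $p<2$, then $X^*$ is isomorphic to a subspace of a quotient of $L_{p'}(\mathcal M)$, hence to a quotient of a subspace of it. So Corollary~\ref{cor:quotient} applies again.

The hypothesis is invariant under renorming, and therefore no equivalent norm on $X$ has numerical index one. The numerical index of a complex space always lies in $[1/e,1]$; see \cite{DMPW1970}. Since $X$ is reflexive, every value in $[1/e,1)$ is attained by an equivalent norm \cite{FMP2003}.
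\end{proof}

\subsection{Spaces with a \texorpdfstring{$C^2$}{C2}-smooth norm}

We need two known results. M.~Fabian, J.~H.~M.~Whitfield, and V.~Zizler \cite{FWZ1983} proved that a Banach space is superreflexive if it contains no copy of $c_0$ and its norm has a locally Lipschitz derivative away from the origin; see also \cite[Section~V.3]{DGZ1993}. This applies in particular to $C^2$-smooth norms. Secondly, every separable Banach space which contains $c_0$ has an equivalent norm with numerical index one \cite{BKMM2009}.

\begin{theorem}\label{thm:C2}
Let $X$ be an infinite-dimensional complex Banach space which admits an equivalent $C^2$-smooth norm. Consider the following assertions:
\begin{enumerate}
\item[(i)] $X$ has an equivalent norm with numerical index one;
\item[(ii)] $X$ has an equivalent norm with the ADP;
\item[(iii)] $X$ contains $c_0$.
\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $X$ is separable, then all three assertions are equivalent.
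\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) for separable $X$ is the result of \cite{BKMM2009} quoted above.

Assume that $X$ does not contain $c_0$. By the Bessaga--Pe\l czy\'nski theorem, this means that every weakly unconditionally Cauchy series in $X$ converges. Hence the underlying real space does not contain the real space $c_0$ either. By \cite{FWZ1983}, $X$ is superreflexive. Corollary~\ref{cor:quotient} now shows that every equivalent norm on $X$ fails the ADP.
\end{proof}

\begin{remark}
The complex space $c_0\oplus\ell_2$ has an equivalent $C^2$-smooth norm and also an equivalent norm with numerical index one. Thus Theorem~\ref{thm:Lp} does not extend to spaces which merely contain a complemented Hilbert space.
\end{remark}

The bound in Step~4 of the proof of Theorem~\ref{thm:main} uses that the second-order term in \eqref{eq:taylor} is a quadratic form. An estimate of order $|y|^2$ alone does not seem to suffice for our argument.

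\begin{question}
Can an infinite-dimensional complex space with an equivalent norm whose modulus of smoothness is of power type $2$ be renormed to have numerical index one?
\end{question}

\section{Applications to direct sums}\label{sec:sums}

Condition (2) of Theorem~\ref{thm:main} allows us to add a summand with no smoothness at all, provided that long sums of weakly null functionals are comparatively small on it.

\begin{theorem}\label{thm:sums}
Let $2<q<\infty$, and let $F$ be a complex reflexive space whose dual has type $\tau>q'$, where $1/q+1/q'=1$. If a complex Banach space $X$ or its dual is isomorphic to $\ell_q\oplus F$, then $X$ fails the ADP.
\end{theorem}

\begin{proof}
By reflexivity we may assume that $X=\ell_q\oplus F$, with an arbitrary equivalent norm. Let $Z$ be the real space $\ell_q$, and let $R$ be a real-linear isomorphism of $Z$ onto the first summand. The norm of $Z$ is twice smooth, $R$ is not compact, and condition (1) of Theorem~\ref{thm:main} holds.

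To check condition (2), let $(u_j)$ be weakly null in $X^*$ with $c:=\inf_j|R^*u_j|>0$. Since $(R^*u_j)$ is weakly null in $\ell_{q'}$,
\[
\lambda_n(R^*u_j)\geq c\,n^{1/q'} .
\]
Put $v_j:=u_j|_F$. Fix signs $\varepsilon_1,\dots,\varepsilon_n$, and let $I$ be the set on which they equal $1$. Choose a family $y$ in $B_F$ which norms $\sum_{k\in I}v_{j_k}$ and depends only on the variables $j_k$, $k\in I$. By \eqref{eq:independent},
\[
\lim\Bigl\|\sum_{k\in I}v_{j_k}\Bigr\|=\lim\re\sum_{k=1}^n\varepsilon_kv_{j_k}(y)\leq\lim\Bigl\|\sum_{k=1}^n\varepsilon_kv_{j_k}\Bigr\|.
\]
The same inequality holds for the complement of $I$. Adding the two inequalities and averaging over all choices of signs, we obtain
\[
\lambda_n(v_j)\leq2\lim\mathbb E\Bigl\|\sum_{k=1}^n\varepsilon_kv_{j_k}\Bigr\|\leq Cn^{1/\tau},
\]
where $C$ does not depend on $n$. Since $1/\tau<1/q'$, condition (2) follows.
\end{proof}

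\begin{corollary}\label{cor:sums}
Let $1<p_1,\dots,p_k<\infty$. Then the complex space $\ell_{p_1}\oplus\dots\oplus\ell_{p_k}$ has no equivalent norm with the ADP.
\end{corollary}

\begin{proof}
Since $\ell_p\oplus\ell_p$ is isomorphic to $\ell_p$, we may assume that the exponents are distinct. The case of $\ell_2$ alone is contained in Theorem~\ref{thm:Lp}. In every other case we may assume, after passing to the dual if necessary, that the largest exponent $q$ exceeds $2$. Let $F$ be the sum of the remaining summands. The dual of each of them has type $\min\{2,p_i'\}>q'$, so Theorem~\ref{thm:sums} applies.
\end{proof}

In $L_p\oplus L_q$ with $p<2<q$, both summands contain $\ell_2$, and condition (2) fails for the natural choice of $Z$ and $F$. This is the simplest classical space for which we do not know the answer to the problem of \cite{LMP1999}.

\begin{question}\label{q:general}
Is there an infinite-dimensional complex reflexive space with numerical index one? In particular, can the complex space $L_p[0,1]\oplus L_q[0,1]$, where $1<p<2<q<\infty$, be renormed in this way?
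\end{question}

\end{document}
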